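# Discreteness of transmission eigenvalues by one test function and Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and Q.-H. Nguyen proved that interior transmission eigenvalues are discrete for bounded measurable coefficients whose contrast is controlled only near the boundary and may vanish on it. We give a short, elementary proof of their main theorem. One test function gives a weighted a priori estimate, and Gram–Schmidt orthogonalisation of the eigenfunctions turns this estimate into discreteness. No boundary value problem has to be solved. We also prove the three companion theorems of their paper by this method. For one of them, an example shows that discreteness must be understood away from $\lambda=0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain with boundary $\Gamma$ and outer unit normal $\nu$. Let $A_1,A_2$ be measurable real symmetric matrix fields and $\Sigma_1,\Sigma_2$ measurable functions with
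$$\Lambda^{-1}I\le A_j\le\Lambda I,\qquad \Lambda^{-1}\le\Sigma_j\le\Lambda\qquad\text{a.e. in }\Omega .$$
A number $\lambda\in\mathbb C$ is a (transmission) *eigenvalue* if some nonzero $u=(u_1,u_2)\in H^1(\Omega)^2$ satisfies
$$\operatorname{div}(A_j\nabla u_j)=\lambda\Sigma_ju_j\ \text{ in }\Omega\quad(j=1,2),\qquad u_1=u_2,\quad A_1\nabla u_1\cdot\nu=A_2\nabla u_2\cdot\nu\ \text{ on }\Gamma. \tag{1}$$
The spectrum is *discrete* if the eigenvalues have no accumulation point in $\mathbb C$. Put
$$\rho(x)=\min\{1,\operatorname{dist}(x,\Gamma)\}.$$
"Near $\Gamma$" means almost everywhere on $\{\rho<\tau\}$, for some $\tau\in(0,1)$.

**Theorem 1** (Nguyen–Nguyen [NN, Theorem 1]). *Suppose that, for some $c>0$ and $0\le\alpha<2$,*
$$A_1-A_2\ge c\rho^\alpha I\quad\text{and}\quad\Sigma_1\ge\Sigma_2\qquad\text{near }\Gamma .$$
*Then the spectrum is discrete.*

### Previous results

Bonnet-Ben Dhia, Chesnel and Haddar [BCH] gave a short proof of discreteness when one medium is $(I,1)$ and both contrasts have the same sign and stay away from zero near $\Gamma$. Their method, $T$-coercivity, tests the equation with a pair such as $(u_1-2\chi u_2,-u_2)$, where $\chi$ is a cutoff. It then applies the Lax–Milgram and analytic Fredholm theorems. Shoji [Sh] adapted it to manifolds.

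The case $A_1=A_2$ was treated by Sylvester [Sy], whose proof was simplified by Kirsch [K]. Smooth parameter-elliptic problems were treated by Lakshtanov and Vainberg [LV]. Vodev [V] describes the conditions of [NN] as the most general ones for discreteness. See [CV] for a recent survey of the subject.

I know of no proof of Theorem 1 in full other than the original one. The difficulty is that for $\alpha>0$ the natural estimate controls only a weighted norm. The variational form is not bounded in that norm, so Lax–Milgram does not apply.

In [NN] the estimate is derived from two multiplier identities, an exponential interior decay estimate and further weighted inequalities. A resolvent is then constructed by limiting absorption. Its values need not lie in $H^1$, so a notion of viscosity solution is introduced to obtain uniqueness. In all, that proof uses seven lemmas, two propositions and two notions of generalised solution.

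### What is new

The proof below rests on two simplifications.

1. **There is no existence theory.** We work on the algebraic span of the eigenfunctions. There the resolvent exists trivially, and every function lies in $H^1$. This removes limiting absorption and generalised solutions.
2. **One test function gives the estimate.** It is $\big((1+M\rho^4)u_1,\ 2u_1-u_2\big)$, a variant of the one in [BCH]. The resulting integrand is bounded below pointwise, so no decay estimate is needed.

The other two ingredients are classical: a weighted compact embedding (compare [N, Lemma 7]) and the Hilbert space form of F. Riesz's argument on the eigenvalues of compact operators. We prove both. Section 2 is the complete proof of Theorem 1. Beyond basic facts about Sobolev and Hilbert spaces, it uses only Rellich's theorem.

Sections 3–5 are not needed for Theorem 1. They prove Theorems 2–4 of [NN], and Section 4 contains the example mentioned in the abstract.

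**Notation.** We write $\|\cdot\|$ for the $L^2$ norm of a function, vector field or pair, and $A[\xi]=A\xi\cdot\bar\xi$. Integrals are over $\Omega$ unless indicated otherwise. For a pair $u$ we write $w=u_1-u_2$. The positive constants $c,C$ may change from line to line.

## 2. Proof of Theorem 1

Let $X=\{u\in H^1(\Omega)^2: u_1-u_2\in H^1_0(\Omega)\}$, and for $\mu\in\mathbb C$ set
$$a_\mu(u,\phi)=\int\big(A_1\nabla u_1\cdot\nabla\bar\phi_1+\mu\Sigma_1u_1\bar\phi_1\big)-\int\big(A_2\nabla u_2\cdot\nabla\bar\phi_2+\mu\Sigma_2u_2\bar\phi_2\big).$$
Problem (1) says that $u\in X$ and $a_\lambda(u,\phi)=0$ for all $\phi\in X$.

Let $E\subset X$ be the space of *finite* linear combinations of eigenfunctions. The operator
$$Lu=\big(\Sigma_j^{-1}\operatorname{div}(A_j\nabla u_j)\big)_{j=1,2}$$
multiplies each eigenfunction by its eigenvalue, so it maps $E$ into $E$. For $u\in E$ and $f=(\mu-L)u$ we have $a_\mu(u,\phi)=\int(\Sigma_1f_1\bar\phi_1-\Sigma_2f_2\bar\phi_2)$, since this identity is linear in $u$ and holds for eigenfunctions. Hence
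$$|a_\mu(u,\phi)|\le\Lambda\,\|(\mu-L)u\|\,\|\phi\|\qquad(u\in E,\ \phi\in X). \tag{2}$$

**Lemma 1 (the test function).** *Let $m=1+M\rho^4$ with $M\ge0$, and let $p,q\ge0$ with $p+q\le6$. Suppose that*
$$mA_1-A_2\ge c\rho^pI,\qquad m\Sigma_1-\Sigma_2\ge c\rho^q\qquad\text{a.e. in }\Omega. \tag{3}$$
*Put $\Theta u=(mu_1,\,u_1+w)$. Then $\Theta X\subset X$, and there are $\mu,C>0$ such that*
$$\int\big(\rho^p|\nabla u_1|^2+\rho^q|u_1|^2+|\nabla w|^2+|w|^2\big)\le C\operatorname{Re}a_\mu(u,\Theta u)\qquad(u\in X). \tag{4}$$

*Proof.* The function $m$ is Lipschitz and equals $1$ on $\Gamma$, so $\Theta u\in X$. The second components of $u$ and $\Theta u$ are $u_1-w$ and $u_1+w$, so their product gives a difference of squares. For real $\mu$,
$$\begin{aligned}\operatorname{Re}a_\mu(u,\Theta u)=\int\Big(&(mA_1-A_2)[\nabla u_1]+\mu(m\Sigma_1-\Sigma_2)|u_1|^2\\&+A_2[\nabla w]+\mu\Sigma_2|w|^2+\operatorname{Re}\big(\bar u_1A_1\nabla u_1\cdot\nabla m\big)\Big).\end{aligned}$$
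Since $|\nabla m|\le4M\rho^3\le4M\rho^{(p+q)/2}$, the last term has modulus at most
$$\tfrac c2\rho^p|\nabla u_1|^2+C\rho^q|u_1|^2,$$
with $C$ independent of $\mu$. Now use (3) and take $\mu$ large. ∎

**Lemma 2 (compactness).** *For $1<\alpha<2$ put*
$$\|v\|_\alpha^2=\int\big(\rho^\alpha|\nabla v|^2+\rho^4|v|^2\big).$$
*Then $\|v\|\le C\|v\|_\alpha$ on $H^1(\Omega)$, and every $\|\cdot\|_\alpha$-bounded sequence in $H^1(\Omega)$ has a subsequence converging in $L^2(\Omega)$.*

*Proof.* Use coordinates $x=y-s\nu(y)$, with $y\in\Gamma$ and $s=\rho(x)\in(0,2\delta)$, on a thin collar of $\Gamma$. For $s<\delta<r<2\delta$, the Cauchy–Schwarz inequality gives
$$|v(y,s)|^2\le2|v(y,r)|^2+\frac{2s^{1-\alpha}}{\alpha-1}\int_0^{2\delta}t^\alpha|\partial_tv(y,t)|^2\,dt .$$
Integrating over $y\in\Gamma$, $r\in(\delta,2\delta)$ and $s\in(0,\varepsilon)$ yields
$$\int_{\{\rho<\varepsilon\}}|v|^2\le C\varepsilon^{2-\alpha}\|v\|_\alpha^2\qquad(0<\varepsilon\le\delta).$$
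On $\{\rho>\varepsilon\}$ the norm $\|\cdot\|_\alpha$ controls the $H^1$ norm. Taking $\varepsilon=\delta$ proves the inequality. By Rellich's theorem, a bounded sequence has a subsequence converging in $L^2_{\rm loc}(\Omega)$. The last display makes it converge in $L^2(\Omega)$. ∎

Call a linear map between normed spaces, complete or not, *compact* if the image of every bounded sequence has a Cauchy subsequence.

**Lemma 3 (Gram–Schmidt).** *Let $S$ be a compact linear map of an inner product space into itself. If $v_1,v_2,\dots$ are linearly independent and $Sv_n=\theta_nv_n$, then $\theta_n\to0$.*

*Proof.* Orthonormalise $(v_n)$ to get $(e_n)$. Then $(S-\theta_n)e_n\in\operatorname{span}(v_1,\dots,v_{n-1})$, so $\theta_n=\langle Se_n,e_n\rangle$. Every subsequence has a further subsequence along which $Se_n$ converges to some $z$ in the completion. Along it, Bessel's inequality gives
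$$|\theta_n|\le\|Se_n-z\|+|\langle z,e_n\rangle|\to0. \qquad ∎$$

**Proof of Theorem 1.** Since $\rho\le1$, we may increase $\alpha$ and assume $1<\alpha<2$. For large $M$, condition (3) holds with $(p,q)=(\alpha,4)$. On $\{\rho<\tau\}$ this follows from the hypothesis, and elsewhere from $m\ge M\tau^4$. As $u_2=u_1-w$ and $\|\Theta u\|\le C\|u\|$, estimates (4) and (2) give
$$\|u\|_\alpha^2\le C\,\|(\mu-L)u\|\,\|u\|\qquad(u\in E). \tag{5}$$

By Lemma 2, it follows that $\|u\|_\alpha\le C\|(\mu-L)u\|$ on $E$. So $\mu-L:E\to E$ is injective. It is also onto, because it multiplies each eigenfunction by a nonzero number. By Lemma 2 again, its inverse is compact for the $L^2$ norm.

Let $\lambda_1,\lambda_2,\dots$ be distinct eigenvalues. Corresponding eigenfunctions are eigenvectors of $L$, hence linearly independent. Lemma 3 gives $(\mu-\lambda_n)^{-1}\to0$, that is, $|\lambda_n|\to\infty$. ∎

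The last two paragraphs used only (5). So **the spectrum is discrete whenever (5) holds for some $\mu\in\mathbb C$ and some $\alpha\in(1,2)$.**

## 3. Large $\Sigma_2$

**Theorem 2** ([NN, Theorem 2]). *Suppose that $A_1-A_2\ge c\rho^\alpha I$ on $\{\rho<\tau\}$, with $c>0$ and $0\le\alpha<2$. Let $\Lambda_1\ge1$ and $0<\Lambda_2<1$, and suppose that in $\Omega$*
$$\Lambda_1^{-1}I\le A_j\le\Lambda_1I,\qquad\Lambda_1^{-1}\le\Sigma_1\le\Lambda_1,\qquad\Lambda_2K\le\Sigma_2\le K.$$
*If $K$ exceeds a constant depending only on $\Lambda_1,\Lambda_2,c,\alpha,\tau,\Omega$, then the spectrum is discrete.*

*Proof.* We may assume $\alpha>1$. As in [NN] we take $\mu$ imaginary; our choice is $\mu=i/K$. Let $u\in E$ and $R=\|(\mu-L)u\|\,\|u\|$. Below, only constants written $C_K$ depend on $K$. We apply (2) three times.

With $\phi=u$, the imaginary part gives
$$\|u_2\|^2\le CK^{-1}\|u_1\|^2+C_KR. \tag{6}$$
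With $\phi=(0,-\rho^2u_2)$, the real part and Young's inequality give
$$\|\rho\nabla u_2\|^2\le C\|u_2\|^2+C_KR. \tag{7}$$
With $\phi=(u_1,u_1+w)$, the real part and the bound $|\mu\Sigma_2|\le1$ give
$$\int P\le C\|u_2\|\,\|u\|+C_KR,\qquad P:=(A_1-A_2)[\nabla u_1]+A_2[\nabla w]. \tag{8}$$

Almost everywhere in $\Omega$ we have
$$P\ge c\big(\rho^\alpha|\nabla u|^2+|\nabla w|^2\big)-C\rho^2|\nabla u_2|^2 .$$
On $\{\rho<\tau\}$ this follows from the hypothesis. Elsewhere it follows from Young's inequality and the identity
$$P=A_1[\nabla u_1]-2\operatorname{Re}(A_2\nabla u_2\cdot\nabla\bar u_1)+A_2[\nabla u_2].$$
Poincaré's inequality for $w$ gives $\|u\|^2\le C\|\nabla w\|^2+C\|u_2\|^2$. So (7) and (8) imply
$$\int\rho^\alpha|\nabla u|^2+\|u\|^2\le C\|u_2\|\,\|u\|+C_KR .$$
By Young's inequality and (6), the right side is at most $(\tfrac12+CK^{-1})\|u\|^2+C_KR$. For large $K$ this proves (5). ∎

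## 4. Equal leading coefficients near the boundary

**Theorem 3** (cf. [NN, Theorem 3]). *Suppose that $A_1=A_2$ and $\Sigma_1-\Sigma_2\ge c\rho^\beta$ near $\Gamma$, with $c>0$ and $0\le\beta<2$. Then the eigenvalues have no accumulation point in $\mathbb C\setminus\{0\}$. If $A_1=A_2$ throughout $\Omega$, they have none in $\mathbb C$.*

The statement in [NN] does not single out $0$, but its proof uses an operator family containing $\lambda^{-1}$. The example below shows that the exception is necessary. The rescaling of $u_1-u_2$ in our proof is adapted from [NN], which builds on [Sy].

*Proof.* Put $B=A_1-A_2$, so that $|B|\le C\rho^4$. For large $M$, condition (3) holds with $(p,q)=(4,\beta)$. Fix $\mu$ from Lemma 1, and let $\|u\|_V^2$ denote the left side of (4). Choose $\gamma\in(\beta,2)$ and set
$$\|u\|_H^2=\int\big(\rho^\gamma|u_1|^2+\rho^{-\gamma}|w|^2\big).$$
Hardy's inequality states that $\|w/\rho\|\le C\|\nabla w\|$ for $w\in H_0^1(\Omega)$. So the part of this integral over $\{\rho<\varepsilon\}$ is at most $C(\varepsilon^{\gamma-\beta}+\varepsilon^{2-\gamma})\|u\|_V^2$. As in Lemma 2, the identity map of $X$ is therefore bounded and compact from $\|\cdot\|_V$ to $\|\cdot\|_H$.

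*Rescaling.* Let $\lambda_n\notin\{0,\mu\}$ be distinct eigenvalues with eigenfunctions $u^n$, and put
$$U^n=\Big(u_1^n,\ u_1^n-\frac{\mu}{\lambda_n}(u_1^n-u_2^n)\Big)\in X .$$
These pairs are linearly independent. Indeed, suppose $\sum c_nU^n=0$. The nonzero $u_1^n$ are eigenvectors of $\Sigma_1^{-1}\operatorname{div}(A_1\nabla\,\cdot)$ with distinct eigenvalues, so each $c_nu_1^n$ vanishes. The relation then reads $\sum c_n(\mu/\lambda_n)u^n=0$, and hence all $c_n=0$.

On $F=\operatorname{span}\{U^n\}$ define linear maps $T$ and $D$ by
$$TU^n=(\mu-\lambda_n)^{-1}U^n,\qquad DU^n=\lambda_n^{-1}U^n.$$
For $u,\phi\in X$ and $\psi=\phi_1-\phi_2$, we can write
$$\begin{aligned}a_\lambda(u,\phi)={}&\int\big(A_1\nabla u_1\cdot\nabla\bar\psi+\lambda\Sigma_1u_1\bar\psi\big)\\&+\int\Big((B\nabla u_1+A_2\nabla w)\cdot\nabla\bar\phi_2+\lambda\big((\Sigma_1-\Sigma_2)u_1+\Sigma_2w\big)\bar\phi_2\Big).\end{aligned}$$
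For $(\lambda,u)=(\lambda_n,u^n)$ both integrals vanish. Subtract the first, and $\mu/\lambda_n$ times the second, from the same formula for $a_\mu(U^n,\phi)$. Dividing by $\mu-\lambda_n$ and using linearity, we get for all $U\in F$
$$a_\mu(TU,\phi)=\int\Big(\Sigma_1U_1\bar\psi+\Sigma_2(U_1-U_2)\bar\phi_2-B\nabla(DU)_1\cdot\nabla\bar\phi_2\Big).$$

Take $\phi=\Theta TU$. Each of $\|\rho^{-\gamma/2}\psi\|$, $\|\rho^{\gamma/2}\phi_2\|$ and $\|\rho^2\nabla\phi_2\|$ is then at most $C\|TU\|_V$. So (4) gives
$$\|TU\|_V\le C\|U\|_H+C\|\rho^2\nabla(DU)_1\|. \tag{9}$$

*The case $B=0$.* The last term of (9) is then absent, so $T$ is compact for $\|\cdot\|_H$. Lemma 3 gives $|\lambda_n|\to\infty$.

*The general case.* The function $g=(DU)_1$ satisfies $\operatorname{div}(A_1\nabla g)=\Sigma_1U_1$. Testing with $\rho^4g$ gives $\|\rho^2\nabla g\|\le C(\|\rho g\|+\|\rho U_1\|)$. Hence (9) yields
$$\|TU\|_V\le C\|U\|_*,\qquad\text{where }\ \|U\|_*^2=\|U\|_H^2+\|DU\|_H^2 .$$
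Thus $T$ is compact from $\|\cdot\|_*$ to $\|\cdot\|_H$. Since $\mu DT=D+T$, it is also bounded from $\|\cdot\|_*$ to itself.

It follows that $S=\mu T^2-T$ and $DS=T^2$ are both compact from $\|\cdot\|_*$ to $\|\cdot\|_H$. This means that $S$ is compact for $\|\cdot\|_*$. Lemma 3 gives $\lambda_n/(\mu-\lambda_n)^2\to0$, so $(\lambda_n)$ cannot converge to a point of $\mathbb C\setminus\{0\}$. ∎

**Example (accumulation at $0$).** Let $\Omega$ be the unit disc, $A_2=I$, $\Sigma_2=1$ and $\Sigma_1=2$. Let $A_1=\frac12I$ for $|x|<\frac12$ and $A_1=I$ elsewhere. The hypotheses of Theorem 3 hold with $\beta=0$. We show that every interval $(0,\varepsilon)$ contains an eigenvalue.

For $n\ge1$ and $\lambda\ge0$, let $v_j$ minimise $\int(A_j[\nabla v]+\lambda\Sigma_j|v|^2)$ among functions with trace $e^{in\theta}$. Call the minimum $J_j(n,\lambda)$; it is continuous in $\lambda$. By rotation invariance and Green's formula, $v_j$ has the form $f_j(r)e^{in\theta}$ and its conormal derivative is $J_je^{in\theta}/2\pi$. So $\lambda$ is an eigenvalue whenever $J_1(n,\lambda)=J_2(n,\lambda)$.

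The competitor $r^ne^{in\theta}$ shows that $J_1(n,0)<J_2(n,0)$. At $\lambda=\varepsilon$, using $v_1$ as a competitor for $J_2$ gives
$$J_1(n,\varepsilon)-J_2(n,\varepsilon)\ge\varepsilon\|v_1\|^2-\tfrac12\int_{\{|x|<1/2\}}|\nabla v_1|^2 .$$
As $n$ varies, the functions $v_1/\|v_1\|$ are orthonormal and solve one fixed equation. By Caccioppoli's inequality and Rellich's theorem they tend to $0$ in $L^2_{\rm loc}$. By Caccioppoli's inequality again, they tend to $0$ in $H^1_{\rm loc}$. So the right side is positive for large $n$, and the intermediate value theorem gives an eigenvalue in $(0,\varepsilon)$.

## 5. The complementing condition

For $x\in\Gamma$ and a real tangent vector $\xi$ at $x$, put
$$Q_j(\xi)=A_j[\nu]\,A_j[\xi]-(A_j\nu\cdot\xi)^2,\qquad\sigma_j=A_j[\nu]\,\Sigma_j .$$
The complementing condition at $x$ says that $Q_1(\xi)\ne Q_2(\xi)$ for all tangent $\xi\ne0$. This explicit form is from [N, Proposition 1] and is the one used in [NN].

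**Theorem 4** ([NN, Theorem 4]). *Suppose that the coefficients are continuous in a neighbourhood of $\Gamma$ in $\overline\Omega$. Suppose that at each point of $\Gamma$ the complementing condition holds and $\sigma_1\ne\sigma_2$. Then the spectrum is discrete.*

We keep the half-space computation of [NN]. The saving here is that the transmission problem in $\Omega$ need not be solved.

*Proof.* For $t\ge1$ put
$$\|u\|_{(t)}^2=\|\nabla u\|^2+t\|u\|^2,\qquad\mathcal R(u)=\sup_{0\ne\phi\in X}\frac{|a_{it}(u,\phi)|}{\|\phi\|_{(t)}} .$$
By (2), estimate (5) with $\mu=it$ follows once we show, for some $t$, that
$$\|u\|_{(t)}\le C\,\mathcal R(u)\qquad(u\in X). \tag{10}$$
All constants below are independent of $t$. Each of the two scalar forms in $a_{it}$ is coercive:
$$\Big|\int\big(A_j[\nabla v]+it\Sigma_j|v|^2\big)\Big|\ge c\|v\|_{(t)}^2. \tag{11}$$

*Constant coefficients.* We first prove (10), for all $t\ge1$, for constant coefficients on the half-space $\{(y,s):s>0\}$. By Lax–Milgram we can write $u=z+h$, where $z_j\in H_0^1$ and $\operatorname{div}(A_j\nabla h_j)=it\Sigma_jh_j$. Testing with $(z_1,0)$ and $(0,z_2)$ gives $\|z\|_{(t)}\le C\mathcal R(u)$. Hence $\mathcal R(h)\le C\mathcal R(u)$, and it suffices to treat $h$.

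Let $g$ be the common trace of $h_1$ and $h_2$, and let $e=-\nu$. The unitary Fourier transform in $y$ gives
$$\hat h_j(\xi,s)=\hat g(\xi)\exp\Big(-s\,\frac{k_j+iA_je\cdot\xi}{A_j[e]}\Big),\qquad k_j=\sqrt{Q_j(\xi)+it\sigma_j},\quad\operatorname{Re}k_j>0 .$$
The outer conormal derivative of $h_j$ has transform $k_j\hat g$.

Both $|k_j|$ and $\operatorname{Re}k_j$ are comparable to $\kappa=(|\xi|^2+t)^{1/2}$. So $\|h\|_{(t)}^2$ is comparable to $\int\kappa|\hat g|^2d\xi$. The hypotheses give
$$|k_1-k_2|=\frac{|Q_1(\xi)-Q_2(\xi)+it(\sigma_1-\sigma_2)|}{|k_1+k_2|}\ge c\kappa .$$
Define $\phi\in X$ by $\hat\phi_j=\hat h_j\,(k_1-k_2)/|k_1-k_2|$. Then $\|\phi\|_{(t)}=\|h\|_{(t)}$, and Green's formula gives
$$a_{it}(h,\phi)=\int|k_1-k_2|\,|\hat g|^2\,d\xi\ge c\|h\|_{(t)}^2 .$$
This proves (10) in the half-space.

*Localisation.* Flatten $\Gamma$ near a point $x_0\in\Gamma$ by a diffeomorphism whose differential at $x_0$ is orthogonal. On a small half-ball, the transformed coefficients are within $\varepsilon$ of their values at $x_0$. Extend them by those values to the rest of the half-space. The resulting form $\tilde a_{it}$ differs from the constant coefficient form by at most $C\varepsilon\|u\|_{(t)}\|\phi\|_{(t)}$. So it satisfies (10) if $\varepsilon$ is small.

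Let $\chi$ be a smooth real cutoff supported in this chart, and identify functions through the chart. For $u\in X$ and any half-space test pair $\phi$,
$$|\tilde a_{it}(\chi u,\phi)-a_{it}(u,\chi\phi)|\le C\big(\|u\|\,\|\nabla\phi\|+\|\nabla u\|\,\|\phi\|\big)\le Ct^{-1/2}\|u\|_{(t)}\|\phi\|_{(t)} .$$
Since $\|\chi\phi\|_{(t)}\le C\|\phi\|_{(t)}$, we obtain
$$\|\chi u\|_{(t)}\le C\mathcal R(u)+Ct^{-1/2}\|u\|_{(t)} .$$

The same bound holds for real $\chi\in C_c^\infty(\Omega)$. Indeed, (11) gives $\|\chi u\|_{(t)}\le C\mathcal R(\chi u)$, and $\chi$ is moved onto the test function as above. Summing over a finite partition of unity and taking $t$ large proves (10). ∎
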